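# THE LARGEST VOLUME OF A LINK WITH GIVEN TWIST NUMBER

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The hyperbolic volume of a link complement is constrained by the combinatorics of any diagram of the link, and one would like to know exactly how tight this constraint is. In this paper, we determine, to within an additive constant, the largest volume that a diagram with a given number of twists can produce.

A *twist* of a diagram $D$ is a maximal row of bigon regions joined end to end, or a crossing that touches no bigon. The *twist number* $t(D)$ counts the twists. Let $v_3\approx1.01494$ and $v_8\approx3.66386$ be the volumes of the regular ideal tetrahedron and octahedron. Lackenby [8] proved that a hyperbolic link $K$ with a prime alternating diagram $D$ satisfies
$$v_3(t(D)-2)/2\le{\rm Volume}(S^3-K)<16v_3(t(D)-1),$$
and that the upper bound holds for arbitrary diagrams. In an appendix to [8], Agol and D. Thurston lowered the upper bound to $10v_3(t(D)-1)$ and showed that the coefficient $10v_3$ cannot be reduced. Egorov and Vesnin [5] obtained $10v_3(t(D)-1.4)$ for $t(D)>8$, which is the best bound in terms of $t(D)$ alone that we know of. Dasbach and Tsvietkova [4] and Adams [1] gave refinements that take account of short twists. When all twists are long, each of these bounds has the form $10v_3t(D)-O(1)$. Our main theorem says that the true shortfall is unbounded, and identifies it.

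**Theorem 1.** *There is a constant $C$ with the following properties.*

*(i) If $D$ is any diagram of a hyperbolic link $K$ in $S^3$, then*
$${\rm Volume}(S^3-K)\le 10v_3\,t(D)-\frac{11\pi}{5}\log t(D)+C.$$

*(ii) For every integer $t\ge2$, some hyperbolic knot $K$ has a prime alternating diagram with twist number $t$ and satisfies*
$${\rm Volume}(S^3-K)\ge 10v_3\,t-\frac{11\pi}{5}\log t-C.$$

So the upper bound in Lackenby's theorem is now optimal up to the value of $C$, both for general links and for alternating knots. Giving up part of the logarithmic term, we also obtain a bound with explicit constants.

**Theorem 2.** *If $D$ is any diagram of a hyperbolic link $K$ in $S^3$, then*
$${\rm Volume}(S^3-K)<10v_3\,t(D)-3.7\log t(D)-7.$$

This is stronger than the Agol–Thurston bound whenever $t(D)\ge3$, and stronger than the Egorov–Vesnin bound throughout its range. We do not improve the lower bound in Lackenby's theorem. There the best result known to us remains that of Agol, Storm and W. Thurston [2], namely $v_8(t(D)-2)/2$ for twist-reduced diagrams.

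As an application, we show that near-extremal examples have very restricted combinatorics. The terms used are recalled in §2.

**Corollary 3.** *There is a constant $C$ such that the following holds for all $B\ge0$. If a hyperbolic fully augmented link with $t$ crossing circles has volume at least $10v_3t-\frac{11\pi}5\log t-B$, then the white faces of its polyhedron that are not hexagons have at most $200B+C$ sides in total.*

Like Agol and Thurston, we pass to a right-angled ideal polyhedron described by a circle packing. Its volume falls short of the linear bound by the energy of a flow on the nerve of the packing. The flow has a sink at infinity, and sources at the vertices whose degree is not six. The coefficient $11\pi/5$ is the sum of $2\pi$, due to the sink, and $\pi/60$ for each of the twelve units of curvature that Euler's formula demands.

The convexity underlying this description is that of Rivin [13] and Bobenko and Springborn [3]. Twelve defects with logarithmic energy are familiar from the physics of ordered membranes [9]. We estimate the energy from below in §4 using a variational form of the vortex ball method of Sandier [15] and Jerrard [7], adapted to flat cone surfaces. The matching examples, in §5, are built from subdivided icosahedra.

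## 2. Volume and the energy of a triangulation

A *triangulation* $\mathcal T$ will always be a simplicial triangulation of $S^2$. It has $2t$ triangles and $t+2$ vertices, for some $t\ge2$. We write $d_i$ for the degree of a vertex $i$, so that $\sum_i(6-d_i)=12$. The letter $C$ denotes absolute constants, which may change from line to line.

By the circle packing theorem [16], $\mathcal T$ is the tangency pattern of a circle packing. Each triangle determines a further circle, passing through three points of tangency and orthogonal to the three circles concerned. The planes spanned by all these circles bound a right-angled ideal polyhedron $P(\mathcal T)$. It has a *white* face with $d_i$ sides for each vertex $i$, and a triangular face for each triangle.

A *template* is a connected trivalent graph in $S^2$, with a perfect matching and an integer on each matched edge. It determines a link diagram: each unmatched edge becomes one strand, and each matched edge becomes two strands with the given number of half-twists. Encircling each such pair of strands by a *crossing circle* produces a *fully augmented link* $J$.

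We use the following known facts (see the appendix to [8], and [6, §2], [12, §2]). If the graph is dual to a triangulation $\mathcal T$, then $S^3-J$ is hyperbolic and is glued from two copies of $P(\mathcal T)$. Every hyperbolic fully augmented link arises in this way. Changing the integers by even amounts does not change $S^3-J$, and the resulting links are obtained from it by $1/q$ fillings on the crossing circles.

**Lemma 4.** *Let $D$ be a diagram of a hyperbolic link $K$. Then there is a triangulation $\mathcal T$ with $2t$ triangles, where $t\le t(D)$, such that ${\rm Volume}(S^3-K)<2\,{\rm Volume}(P(\mathcal T))$.*

*Proof.* The twists of $D$ give a template for $K$ with at most $t(D)$ matched edges. Choose a template for $K$ with the least possible number $t$ of matched edges. A hyperbolic link is prime, non-split and not a closed 2-braid, so $t\ge2$.

Suppose that the graph has a minimal cut consisting of one or two edges. An even number of strands cross the cut, so there are three cases.

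- The cut is one matched edge. Rotating one side removes the half-twists on that edge, which can then be deleted.
- The cut is two matched edges. Flypes move all the half-twists from one to the other, and the emptied edge can be deleted.
- The cut is two unmatched edges. One side represents an unknotted arc, and can be replaced by one.

Each case contradicts minimality. So the dual graph has no loops or multiple edges, and is a triangulation. Volume strictly decreases under Dehn filling [16], and the lemma follows. $\square$

**Lemma 5.** *For any triangulation $\mathcal T$ with $2t$ triangles, there are hyperbolic knots with prime alternating diagrams of twist number $t$ whose volumes tend to $2\,{\rm Volume}(P(\mathcal T))$.*

*Proof.* The dual graph is bridgeless, so it has a perfect matching by Petersen's theorem. Put at least two crossings on each matched edge, with signs making the diagram alternating. If the link is not a knot, two of its components meet along some matched edge, and one more crossing there merges them. So we can arrange that it is a knot.

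The regions are the bigons along the matched edges, and one region with at least $d_i\ge3$ sides for each vertex $i$. Hence the twist number is $t$. No two regions share more than one edge, so the diagram is prime. Now let all the numbers of crossings tend to infinity with fixed parities, and apply the hyperbolic Dehn surgery theorem [16]. $\square$

We now compute the volume of $P(\mathcal T)$. Pick an edge $uv$, and normalise the packing so that the circles $u$ and $v$ are parallel lines. A *corner* is a pair $(i,T)$, where $i$ is a vertex of a triangle $T$. For $i\ne u,v$, let $\alpha(i,T)$ be the angle at the centre of the circle $i$ between its points of tangency with the other two circles of $T$. Set $\alpha(u,T)=\alpha(v,T)=0$. These angles sum to $\pi$ in each triangle, and to $2\pi$ at each vertex other than $u$ and $v$.

Let $\Lambda(x)=-\int_0^x\log|2\sin y|\,dy$. The part of $P(\mathcal T)$ above a hemispherical face has volume $\sum\Lambda(\beta/2)$, where $\beta$ runs over the angles that the sides of the face subtend at the centre of its circle [11]. The edge between the faces $i$ and $T$ subtends $\alpha(i,T)$ in the first and $\pi-\alpha(i,T)$ in the second. Therefore
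$${\rm Volume}(P(\mathcal T))=\sum_{(i,T)}F(\alpha(i,T)),\qquad F(\alpha)=\Lambda\Big(\frac\alpha2\Big)+\Lambda\Big(\frac{\pi-\alpha}2\Big).$$
The terms attributed to the four vertical faces are $\Lambda(0)$ or $\Lambda(\pi/2)$, and so vanish, as they should. We have
$$F(\pi/3)=\tfrac56v_3,\qquad F'(\alpha)=\tfrac12\log\cot(\alpha/2),\qquad F''(\alpha)=-\frac1{2\sin\alpha}.$$

A *flow* is a real function on corners with sum zero in each triangle. Its *charge* at a vertex is its sum over the corners at that vertex. The function $\delta=\alpha-\pi/3$ is a flow, with charges
$$q_i=\tfrac\pi3(6-d_i)\quad(i\ne u,v),\qquad q_i=\tfrac\pi3(6-d_i)-2\pi\quad(i=u,v).\tag{1}$$
Put $h(x)=F(\pi/3)+F'(\pi/3)x-F(\pi/3+x)$, and define the *energy* to be
$$E=\sum_{(i,T)}h(\delta(i,T))=5v_3t-{\rm Volume}(P(\mathcal T)).\tag{2}$$
Since $h(0)=h'(0)=0$ and $1/h''(x)=2\sin(\pi/3+x)\le\min(2,\sqrt3+|x|)$, we have
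$$h(x)\ge\frac{x^2}4\qquad\text{and}\qquad h(x)\ge\frac{g(x)}{2\sqrt3},\quad\text{where }g(x)=\frac{x^2}{1+|x|}.\tag{3}$$

We will prove the three parts of the following theorem in §3, §4 and §5.

**Theorem 6.** *(i) Every triangulation with $2t$ triangles has $2E>3.7\log t+7$.*

*(ii) Every triangulation with $2t$ triangles has*
$$E\ge\frac{11\pi}{10}\log t+\frac1{400}\sum_{d_i\ne6}d_i-C.$$

*(iii) For every $t\ge2$, some triangulation with $2t$ triangles has $E\le\frac{11\pi}{10}\log t+C$.*

The right-hand sides in Theorem 1(i) and Theorem 2 increase with $t(D)$. So both theorems follow from Theorem 6, Lemmas 4 and 5, and (2).

## 3. The explicit upper bound on volume

Set $\lambda=3\pi^2/16$. For a union $\Omega$ of triangles, let $n(\Omega)$ be their number and $E(\Omega)$ the energy of their corners. A *patch* is a closed disc that is a union of triangles and contains neither $u$ nor $v$.

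**Lemma 7.** *A patch $\Omega$ with $b$ boundary edges satisfies $n(\Omega)+2\le b^2\exp(E(\Omega)/\lambda)$.*

*Proof.* We induct on $n(\Omega)$. The claim is clear for a single triangle.

Suppose that an interior edge joins two boundary vertices. It cuts $\Omega$ into patches $\Omega_1$ and $\Omega_2$, with boundary lengths $b_1,b_2\ge3$ and $b_1+b_2=b+2$. Put $f_j=\exp(E(\Omega_j)/\lambda)\ge1$. Then
$$n(\Omega)+2\le b_1^2f_1+b_2^2f_2-2\le(b_1^2+b_2^2-2)f_1f_2\le b^2f_1f_2.$$
The middle inequality holds because $f_1f_2-1\le f_1(f_2-1)+f_2(f_1-1)$, and the last because $(b_1-2)(b_2-2)\ge1$.

Now suppose that there is no such edge. Exactly $b$ triangles of $\Omega$ have two vertices on $\partial\Omega$. Let $a$ be the number with one. Call these $a+b$ triangles *outer*, and let $\Omega'$ be the union of the others.

By Euler's formula, the sum of $6-d_i$ over interior vertices is $6+a-b$. By (1), the sum of $\delta$ over the corners of outer triangles at interior vertices is therefore $\frac\pi3(6+a-b)$. An outer triangle that contributes $f$ to this sum has $\sum\delta^2\ge\frac32f^2$. So (3) and Cauchy–Schwarz give
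$$E(\Omega)-E(\Omega')\ge\frac{\pi^2}{24}\cdot\frac{(6+a-b)^2}{a+b}=\frac{2\lambda}9\cdot\frac{(6+a-b)^2}{a+b}.$$

Any embedded cycle of interior vertices bounds a disc in $\Omega'$. Hence the 2-connected blocks of the graph on the interior vertices, other than single edges, span patches with disjoint interiors and union $\Omega'$. Each of their boundary edges belongs to a different one of the $a$ triangles, so their boundary lengths sum to at most $a$. If $\Omega'$ is non-empty, induction gives
$$n(\Omega')+2\le a^2\exp(E(\Omega')/\lambda).\tag{4}$$
This also holds if $\Omega'$ is empty and $a\ge2$. If $\Omega'$ is empty and $a\le1$, then $n(\Omega)+2\le b+3\le b^2$ and we are done. It therefore suffices to show that
$$\log\frac{a^2+a+b}{b^2}\le\frac29\cdot\frac{(6+a-b)^2}{a+b}.$$

Put $x=a-b+1$. If $x\le0$, the left side is at most zero. If $x\ge1$, it is at most $2\log(1+x/b)\le2x/\sqrt{b(b+x)}$. So we need
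$$\frac{(2b+x-1)^2}{4b(b+x)}\le\frac{(x+5)^4}{324x^2}.$$
The left side equals $1+\frac{(x-1)^2-4b}{4b(b+x)}$. It is therefore at most the larger of $1$ and its value at $b=3$, which is $\frac{(x+5)^2}{12(x+3)}$. The right side exceeds both, because $(x+5)^2\ge20x$ and
$$(x+3)(x+5)^2-27x^2=x(x-7)^2+6x+75>0.\qquad\square$$

*Proof of Theorem 6(i).* Two triangles contain both $u$ and $v$. They have angles $(0,0,\pi)$ and energy $\frac52v_3$ each. Another $a=d_u+d_v-4\ge2$ triangles contain just one of $u$ and $v$. Each has a zero angle, so by the concavity of $F$ its energy is at least
$$\tfrac52v_3-2F(\pi/2)=\tfrac52v_3-\tfrac12v_8>0.7054.$$

Let $\Omega'$ be the union of the remaining triangles. An embedded cycle missing $u$ and $v$ has both on the same side. So, as above, $\Omega'$ is a union of patches with total boundary length at most $a$, and (4) holds. Thus $2t=n(\Omega')+a+2\le(a^2+a)\exp(E(\Omega')/\lambda)$, and
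$$E\ge5v_3+\lambda\log2t+\big(0.7054\,a-\lambda\log(a^2+a)\big).$$
The bracket is convex in $a$. Its least value at an integer is at $a=5$, and exceeds $-2.77$. Hence $E>\lambda\log t+3.58$. Since $2\lambda>3.7$, this proves the claim. $\square$

## 4. The sharp upper bound on volume

Make each triangle of $\mathcal T$ equilateral with unit sides. The result is a flat cone surface $S$ of area $\sqrt3\,t/2$, with curvature $\frac\pi3(6-d_i)$ at the vertex $i$. We write $A$ for area and $L$ for perimeter.

Let $Z$ consist of $u$, $v$ and all vertices whose degree is not six. Put $k=\sum_{i\in Z}d_i$, and let $N_r$ be the open $r$-neighbourhood of $Z$. Every point of $N_r$ lies on a straight segment of length less than $r$ from a point of $Z$, so
$$A(N_r)\le\pi kr^2/6.\tag{5}$$

The first step is to replace the discrete energy by a density on $S$. The leading constant must be preserved exactly.

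**Lemma 8.** *There is a bounded function $e\ge0$ on $S$, continuous on $S-N_3$, with the following properties.*

*(i) $\int_Se\le E-k/200$.*

*(ii) Let $\gamma$ be a $C^{1,1}$ simple closed curve of length $\ell$ in $S-N_5$, bounding a disc whose vertices have total charge $Q$. Then*
$$\int_\gamma e\ge\frac{Q^2}{4(\ell+|Q|)}.$$

*Proof.* By (1), $|q_i|\ge\pi d_i/21$ for each $i\in Z$. So by (3), the corners at $i$ have energy at least $q_i^2/4d_i\ge d_i/200$. The corners at vertices outside $Z$ therefore have total energy at most $E-k/200$. We spread these out by convolution.

First consider the plane, tiled by unit equilateral triangles. Let $\psi$ be the function that is linear on each triangle, equals $\kappa=2/\sqrt3$ at the origin, and vanishes at the other vertices. It has integral one, is supported in the unit disc, and is invariant under the symmetries of the tiling that fix the origin. Its lattice translates sum to $\kappa$. For a corner $c=(i,T)$, let $p_c\colon[0,1]\to T$ be the straight path from $i$ to the centre of $T$. Given a flow $\delta$, put
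$$\psi_c(x)=\int_0^1\psi(x-p_c(\tau))\,d\tau,\qquad X(x)=\sum_c\delta(c)\,\psi_c(x)\,p_c'.$$
Only corners whose paths lie within distance $1+1/\sqrt3<2$ of $x$ contribute.

Now let $x\in S-N_3$. The exponential map at $x$ is a local isometry on the disc of radius two, and pulls $\mathcal T$ back to part of the planar tiling. So the same formula, summed over lifts of corners, defines a bounded continuous vector field $X$ on $S-N_3$. It involves no corner at $Z$. Set $e=\frac14g(|X|)$ on $S-N_3$, and $e=0$ on $N_3$.

The velocities $p_c'$ take six values $n_1,\dots,n_6$, which satisfy $\sum_j\langle n_j,y\rangle^2=|y|^2$ for every vector $y$. Write $X=\sum_jx_jn_j$, where $x_j$ collects the corners with velocity $n_j$. Then $|X|^2\le\sum_jx_j^2$. The weights $\psi_c$ occurring in each $x_j$ sum to $\kappa$. The function $g$ is convex and increases with $|x|$, while $g(x)/x^2$ decreases with $|x|$. Hence
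$$\tfrac34g(|X|)\le g(|X|/\kappa)\le\sum_jg(x_j/\kappa)\le\kappa^{-1}\sum_c\psi_c\,g(\delta(c)).$$
The total integral of $\psi_c$ over all lifts of a given corner is at most one, as one sees by reversing the straight segments from $x$ to its vertex. Integrating and using (3), we obtain
$$\int_Se\le\frac1{2\sqrt3}\sum_{(i,T),\ i\notin Z}g(\delta(i,T))\le E-k/200.$$

For (ii), let $\phi$ be a Lipschitz function on $S$ that is locally constant on $N_4$. Let $\bar\phi$ equal $\phi$ on $N_3$, and equal the convolution of $\phi$ with $\psi$, taken in exponential coordinates, outside $N_2$. These definitions agree on the overlap. Each corner $c$ contributes $\delta(c)\big(\bar\phi(p_c(1))-\bar\phi(p_c(0))\big)$ to $\int\langle X,\nabla\phi\rangle$; for corners whose vertex is within distance two of $Z$, both quantities are zero. Since $\delta$ sums to zero in each triangle, and has no charge outside $Z$,
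$$\int\langle X,\nabla\phi\rangle=-\sum_{i\in Z}q_i\,\phi(i).$$
Take $\phi$ to be one on the given disc, decreasing linearly to zero across a thin collar of $\gamma$. Letting the collar shrink gives $\int_\gamma|X|\ge|Q|$. Jensen's inequality now gives $\int_\gamma e\ge\frac14\ell\,g(|Q|/\ell)$, which is (ii). $\square$

Choose a compact subsurface $U_0$ with smooth boundary such that
$$N_5\subset U_0\subset N_8,\qquad L(U_0)\le Ck.$$
By (5), the coarea formula and Sard's theorem, a sublevel set of a smooth approximation to the distance from $Z$ will do.

Let $\eta(x)=\max(x-100,0)^2$. For a scale $s\ge1$ and a set $U\supset U_0$ of finite perimeter, define
$$\Phi_s(U)=\int_Ue-\frac{L(U)}s-\eta\Big(\frac{A(U)}{s^2}\Big).$$
By compactness of sets of bounded perimeter and lower semicontinuity of perimeter, $\Phi_s$ has a maximiser. Let $\Phi(s)$ be the maximum value. Put
$$W=11\pi/5,\qquad s_1=\sqrt{A(S)/101}.$$

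**Lemma 9.** *If $1\le s\le s_1$ and $U$ maximises $\Phi_s$, then*
$$s\,\frac{\partial}{\partial s}\Phi_s(U)\ge W\Big(1-\frac{28}s\Big).$$

*Proof.* Put $\theta=\eta'(A(U)/s^2)$. This vanishes unless $A(U)/s^2>100$, so
$$s\,\frac{\partial}{\partial s}\Phi_s(U)=\frac{L(U)}s+\frac{2A(U)}{s^2}\,\theta\ge\frac{L(U)}s+200\,\theta.\tag{6}$$
Since $W<7$, we may assume that $L(U)<7s$ and $\theta<7/200$. In particular $U$ does not have full area, for otherwise $\theta\ge2$.

We first check that $U$ is regular. For any set $U'$ of finite perimeter, comparing $U$ with $U'\cup U_0$ gives
$$L(U)\le L(U'\cup U_0)+M_1A(U\triangle U'),$$
with $M_1$ independent of $U'$. Also,
$$L(U'\cup U_0)-L(U')\le L(U_0)-L(U'\cap U_0)\le M_2A(U_0-U').$$
The last inequality is the divergence theorem, applied to a smooth field of norm at most one that extends the outward normal of $U_0$. So $L(U)\le L(U')+M\,A(U\triangle U')$ for a constant $M$.

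In the plane, a set with this almost minimising property has, after modification on a null set, a boundary that is a $C^1$ one-manifold [10, Part III]. The same inequality bounds its curvature by $M$. The result is local, and $\partial U$ lies in the flat part of $S$. So $\partial U$ consists of finitely many disjoint $C^{1,1}$ simple closed curves in $S-N_5$.

Pick a component $\Omega$ of $S-U$. Each of its boundary curves $\gamma$ bounds a disc $B_\gamma$ on the side away from $\Omega$. These discs are disjoint and cover $Z$. Let $m_\gamma$ be the sum of $6-d_i$ over the vertices in $B_\gamma$. The edge $uv$ lies in $U_0$, and hence in one of the discs. Let $\sigma_\gamma$ be $1$ for this disc and $0$ for the others. Then
$$\sum_\gamma m_\gamma=12,\qquad\sum_\gamma\sigma_\gamma=1,$$
and by (1) the charge in $B_\gamma$ is $Q_\gamma=\frac\pi3(m_\gamma-12\sigma_\gamma)$. Write the length of $\gamma$ as $sy_\gamma$, so that $y_\gamma<7$.

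Add to $U$ a collar of $\gamma$ in $\Omega$, of small width $\rho$. By Gauss–Bonnet, the perimeter changes by $\frac\pi3(6-m_\gamma)\rho$. The area increases by $sy_\gamma\rho+o(\rho)$, and the integral of $e$ by $\rho\int_\gamma e+o(\rho)$. Since $\Phi_s$ cannot increase, Lemma 8(ii) gives
$$\frac{Q_\gamma^2}{4(y_\gamma+|Q_\gamma|/s)}\le\frac\pi3(6-m_\gamma)+\theta y_\gamma.\tag{7}$$

Here $\theta y_\gamma<1/4$. If $m_\gamma\ge7$, the right side of (7) is negative. If $m_\gamma=6$, the left side is at least $\pi^2/(7+2\pi)>1/4$. Both are impossible, so $m_\gamma\le5$. Define
$$w_\gamma=\frac{3Q_\gamma^2}{4\pi(6-m_\gamma)}=\frac\pi{12}\Big(24\sigma_\gamma+\frac{m_\gamma^2}{6-m_\gamma}\Big).$$
Because $m_\gamma$ is an integer, we have $m_\gamma^2/(6-m_\gamma)\ge m_\gamma/5$ and $|Q_\gamma|\le28w_\gamma$. The first of these gives
$$\sum_\gamma w_\gamma\ge\frac\pi{12}\Big(24+\frac{12}5\Big)=W.$$
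The right side of (7) is at most $\frac\pi3(6-m_\gamma)(1+7\theta)$. Hence
$$y_\gamma\ge\frac{w_\gamma}{1+7\theta}-\frac{|Q_\gamma|}s\ge w_\gamma\Big(1-7\theta-\frac{28}s\Big).$$
If the bracket is positive, summing over $\gamma$ gives $L(U)/s\ge W(1-7\theta-28/s)$. If it is not, this inequality is trivial. Since $7W<200$, the lemma follows from (6). $\square$

*Proof of Theorem 6(ii).* Each $\Phi_s(U)$ is non-decreasing in $s$, and hence so is $\Phi(s)$. Suppose that $\Phi$ is differentiable at $s\le s_1$, and let $U$ be a maximiser there. Then $\Phi(s')\ge\Phi_{s'}(U)$ for all $s'$, with equality at $s$. So Lemma 9 gives $\Phi'(s)\ge W/s-28W/s^2$.

By (5) and the choice of $U_0$, we have $\Phi(k)\ge\Phi_k(U_0)\ge-C$. If $k\le s_1$, integrating from $k$ to $s_1$ gives
$$E-\frac k{200}\ge\int_Se\ge\Phi(s_1)\ge W\log\frac{s_1}k-C.$$
If $k>s_1$, the inequality between the outer terms is trivial. Finally, $s_1$ is a constant multiple of $\sqrt t$, and $W\log k\le k/400+C$. Therefore
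$$E\ge\frac W2\log t+\frac k{400}-C.\qquad\square$$

## 5. The lower bound on the largest volume

We now prove Theorem 6(iii). By enlarging $C$, we may assume that $t$ is large. Write $t=10n^2+j$, where $0\le j<20n+10$. We will construct a triangulation together with a test flow $\delta'$ of small energy, and then compare $\delta'$ with the flow $\delta$ of its circle packing.

Let $I$ be the surface of a regular icosahedron with unit edges. Its *marked points* are the twelve vertices and the centre $p$ of one face. Assign to each a flux $Q$ and its cone angle $\Theta$. Take $(Q,\Theta)=(\pi/3,5\pi/3)$ at the vertices, and $(Q,\Theta)=(-4\pi,2\pi)$ at $p$. Fix a small disc $O$ inside another face.

The fluxes sum to zero. So there is a closed 1-form on the complement of the marked points with these periods. After adding an exact form, it vanishes on $O$ and is a constant multiple of the angle form near each marked point.

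Scale $I$ by $n$, carrying along the form and $O$, and divide it into $20n^2$ unit triangles. The form is the flux form of a divergence-free vector field $Y$. If $r$ denotes distance to the marked points, then $|Y|\le C/r$ and $|\nabla Y|\le C/r^2$. Within a distance proportional to $n$ of a marked point, $Y$ is radial with $|Y|=|Q|/\Theta r$. Hence
$$\frac14\int_{r\ge5}|Y|^2=\sum\frac{Q^2}{4\Theta}\log n+O(1)=\Big(2\pi+12\cdot\frac\pi{60}\Big)\log n+O(1).\tag{8}$$

To obtain exactly $2t$ triangles, we insert $j$ vertices inside $O$. Take a straight edge path $x_0,\dots,x_{l+1}$ and slit the surface along it, so that each interior vertex $x_a$ acquires a twin $x_a'$. Fill the slit using the edges $x_ax_a'$ for $1\le a\le l$, and $x_ax_{a+1}'$ for $1\le a<l$. This adds $l$ vertices and $2l$ triangles. The only vertices of degree other than six that it creates are two adjacent pairs, $(x_0,x_1')$ and $(x_{l+1},x_l)$, each with degrees $7$ and $5$.

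The radius of $O$ is proportional to $n$, and $j<30n$. So a bounded number of such paths suffice, at distance at least three from each other and from $\partial O$. Let $\mathcal T$ be the resulting triangulation, and let $uv$ be an edge within distance one of $p$.

Define $\delta'$ provisionally as follows.

- On an original triangle $T$ with $r\ge5$ throughout, $\delta'(i,T)$ is the flux of $Y$, away from $i$, across the segment joining the midpoints of the two sides at $i$.
- On the ten triangles meeting $u$ or $v$, $\delta'=\delta$.
- On all other triangles, $\delta'=0$.

By the divergence theorem, $\delta'$ is a flow, and its charges agree with (1) except in bounded clusters around the marked points and the ends of the slits. The discrepancies are bounded, sum to zero in each cluster, and vanish at $u$ and $v$. Charge can be moved along an edge by adding opposite amounts to two corners of an adjacent triangle. So, by changing $\delta'$ by bounded amounts on boundedly many triangles that miss $u$ and $v$, we make its charges equal to those of $\delta$.

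On each unchanged triangle of the first kind, $\sum_i\delta'(i,T)^2=\frac38|Y|^2+O(r^{-3})$. A triangle has area $\sqrt3/4$, and the sum of $r^{-3}$ over these triangles is bounded. So (8) gives
$$\frac1{2\sqrt3}\sum\delta'^2=\frac{11\pi}5\log n+O(1),\qquad\sum|\delta'|^3=O(1).\tag{9}$$

It remains to compare the two flows. Let $\sum^*$ denote a sum over the corners of triangles that miss $u$ and $v$.

The ring lemma of Rodin and Sullivan [14] says that if at most $d$ discs form a ring around a central disc, then their radii are at least a positive constant, depending on $d$, times its radius. By taking limits, half-planes may be allowed in the ring. All degrees in $\mathcal T$ are at most seven. So the angles $\alpha$ at the corners in $\sum^*$ lie in a fixed compact subinterval of $(0,\pi)$.

We can therefore fix a smooth convex function $\tilde h$ on $\mathbb R$, independent of $t$ and with bounded second derivative, that agrees with $h$ near zero and near all the corresponding values of $\delta$. It satisfies $\tilde h(x)\le x^2/(2\sqrt3)+C|x|^3$.

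Let $r_i$ be the radius of the circle $i$, and $r_T$ that of the circle determined by $T$. Then $\tan(\alpha(i,T)/2)=r_T/r_i$, so
$$h'(\delta(i,T))=F'(\pi/3)-\tfrac12\log r_i+\tfrac12\log r_T.$$
The difference $\delta'-\delta$ vanishes on triangles meeting $u$ or $v$, and sums to zero at every vertex and in every triangle. Hence $\sum^*h'(\delta)(\delta'-\delta)=0$. By convexity and (9),
$$\sum\nolimits^*h(\delta)\le\sum\nolimits^*\tilde h(\delta')\le\frac{11\pi}5\log n+C.$$
The ten remaining triangles have bounded energy, and $\log n=\frac12\log t+O(1)$. So $E\le\frac{11\pi}{10}\log t+C$. This completes the proof of Theorem 6, and hence of Theorems 1 and 2. $\square$

## 6. Application: links of nearly maximal volume

The term $\frac1{400}\sum d_i$ in Theorem 6(ii) was not needed for Theorem 1. It shows that the pattern of §5, which is hexagonal apart from boundedly many defects, is forced.

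*Proof of Corollary 3.* The link complement consists of two copies of $P(\mathcal T)$, where $\mathcal T$ has $2t$ triangles. By (2), the hypothesis says that $E\le\frac{11\pi}{10}\log t+B/2$. Theorem 6(ii) then gives $\sum_{d_i\ne6}d_i\le200B+C$. The white face corresponding to the vertex $i$ has $d_i$ sides, so this is the required bound. $\square$
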